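\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Averaging operators for perfect maps]
{Averaging operators for perfect maps between metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Averaging operators, complemented subalgebras, projection
constants, perfect maps, topological games}

\begin{abstract}
We characterize topologically the surjections between metrizable
compacta, and more generally the perfect surjections between
metrizable spaces, which admit a bounded linear averaging operator,
and we find the exact infimum $p$ of the norms of these operators. It
follows that $p$ is determined by the countable compact subsets of the
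range, and that $p-1$ is additive under products of maps.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ and $Y$ are metrizable spaces, maps are continuous,
and $C^*(X)$ is the Banach space of bounded continuous real functions
on $X$. Let $f\colon X\to Y$ be a perfect surjection, that is, a
closed surjection with compact fibers $F_y=f^{-1}(y)$. For $A\subset
Y$ we write $f_A$ for the restriction $f^{-1}(A)\to A$, which is again
perfect. A bounded linear operator $u\colon C^*(X)\to C^*(Y)$ is
called:

\begin{itemize}
\item an {\em averaging operator} for $f$ if $u(g\circ f)=g$ for all
$g\in C^*(Y)$;
\item a {\em regular averaging operator} if, in addition, $\|u\|=1$.
\end{itemize}

Let $p(f)$ be the infimum of the norms of all averaging operators for
$f$, with $p(f)=\infty$ if there are none. Thus $p(f)$ is the
projection constant of the subalgebra $\{g\circ f:g\in C^*(Y)\}$ in
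$C^*(X)$. For compact $X$, every closed unital subalgebra of $C(X)$
has this form. So describing the maps with $p(f)<\infty$ amounts to
describing the complemented unital subalgebras of separable spaces
$C(X)$.

This problem goes back to the work of Amir \cite{am}, Arens \cite{ar}
and Pe\l czy\'nski \cite{pe} in the 1960s. The regular case is well
understood. Ditor \cite{di} characterized the surjections between
metrizable compacta with a regular averaging operator in terms of
lower semi-continuous sections, and Argyros and Arvanitakis \cite{aa}
gave another characterization. For general averaging operators there
are lower bounds and non-existence results \cite{am,ar,ba,di,pe}, and
there are sufficient conditions, such as $Y$ being a scattered
compactum of finite height \cite[Corollary 2.5]{ct}. Kalenda and
Kubi\'s \cite{kk} gave a complete answer for increasing surjections of
compact lines, metrizable or not. As far as we know, no necessary and
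sufficient topological condition has been found for arbitrary
surjections between metrizable compacta. We give such a condition,
together with a formula for $p(f)$.

The condition involves only finite families of points. A {\em list} in
a set $F\subset X$ is a finite non-empty family $L=(x_i)_{i\in I}$ of
points of $F$, with repetitions allowed. A {\em successor} of $L$ is a
list $L'=(x'_j)_{j\in J}$ together with a function $\tau\colon J\to I$
whose fibers all have the same cardinality. In other words, every
entry of $L$ is replaced by the same number of new entries. Given a
compatible metric $d$ on $X$ and $r>0$, put
$$c_r(L,L')=\frac{|\{j\in J:d(x'_j,x_{\tau(j)})>r\}|}{|J|}.$$
The {\em switching game} $G(f,d)$ is played by two players as follows.

\begin{itemize}
\item At stage $0$, player I picks $y_0\in Y$. Player II picks a list
$L_0$ in $F_{y_0}$ and a neighborhood $U_0$ of $y_0$.
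\item At stage $n+1$, player I picks $y_{n+1}\in U_n$ (possibly
$y_{n+1}=y_n$). Player II picks a successor $L_{n+1}$ of $L_n$ in
$F_{y_{n+1}}$ and a neighborhood $U_{n+1}$ of $y_{n+1}$, and pays
$c_{2^{-n}}(L_n,L_{n+1})$.
\end{itemize}

So II keeps a crowd of points over a moving point of $Y$, and pays for
the proportion of them that jump. The {\em cost} of a play is the sum
of all payments. A {\em $\lambda$-strategy} is a strategy of II under
which every play has cost at most $\lambda$. Let
$\sw(f,d)\in[0,\infty]$ be the infimum of the real numbers $\lambda$
for which II has a $\lambda$-strategy. The moves resemble those of the
strong Choquet game, and the payments resemble those of a randomized
algorithm for a uniform metrical task system \cite{bls}.

\begin{thm}\label{main}
Let $f\colon X\to Y$ be a perfect surjection between metrizable spaces
and $d$ a compatible metric on $X$. Then
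$$p(f)=1+2\sw(f,d).$$
In particular, $f$ admits an averaging operator if and only if player
{\rm II} has a strategy of bounded cost in the switching game.
\end{thm}

Hence $\sw(f,d)$ is independent of $d$, and we denote it by $\sw(f)$.
The infimum defining $p(f)$ need not be attained \cite{di}.
Perfectness cannot be dropped. Indeed, for a bijection from a discrete
space onto a convergent sequence with its limit, II has a
$1$-strategy, while $c$ is not complemented in $\ell_\infty$.

The remaining statements do not mention the game. The first one says
that an obstruction to averaging can always be found over a countable
compact set.

\begin{thm}\label{count}
For every perfect surjection $f\colon X\to Y$ between metrizable
spaces,
$$p(f)=\sup\{p(f_K):K\subset Y\text{ is countable and compact}\}.$$
\end{thm}

For maps of compacta, tensor products of averaging operators give
$p(f_0\times f_1)\leq p(f_0)p(f_1)$. The true law is additive.

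\begin{thm}\label{prod}
Let $f_i\colon X_i\to Y_i$ be finitely or countably many perfect
surjections between metrizable spaces, and let $f=\prod_if_i$. Then
$$p(f)-1=\sum_i\big(p(f_i)-1\big).$$
\end{thm}

Ditor's lower bounds \cite{di} start from a point $y$ near which the
fibers accumulate on disjoint subsets of $F_y$. This cannot happen if
$f$ is {\em open at} some $x\in F_y$, i.e., if $f$ sends every
neighborhood of $x$ onto a neighborhood of $y$. Theorem \ref{prod}
shows that obstructions of this kind do not suffice for a
characterization.

\begin{cor}\label{ex}
There is a surjection between metrizable compacta which is open at
some point of every fiber and admits no averaging operator.
\end{cor}

On the other hand, a map with an averaging operator is built from
finitely many pieces which are almost regular. For $A=\varnothing$ we
put $p(f_A)=1$ and $\sw(f_A)=0$. By a {\em filtration} of $Y$ we mean
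a finite chain of closed sets $\varnothing=Y_{-1}\subset
Y_0\subset\dots\subset Y_m=Y$. The sets $S_k=Y_k\setminus Y_{k-1}$,
$0\leq k\leq m$, are its {\em strata}.

\begin{thm}\label{strat}
A perfect surjection $f\colon X\to Y$ between metrizable spaces admits
an averaging operator if and only if for every $\varepsilon>0$ there
is a filtration of $Y$ with $p(f_{S_k})\leq 1+\varepsilon$ for all its
strata. Moreover, every filtration satisfies
$$p(f)\leq m+\sum_{k=0}^m p(f_{S_k}).$$
\end{thm}

We finish with two applications.

\begin{cor}\label{semi}
Let $f\colon X\to Y$ be a semialgebraic surjection between compact
semialgebraic sets, with $\dim Y=n$. Then $p(f)\leq 2n+1$, and for
each $n$ this constant is the best possible.
\end{cor}

\begin{cor}\label{min}
Let a group act by homeomorphisms on metrizable spaces $X$ and $Y$,
with all orbits in $Y$ dense. If $f\colon X\to Y$ is an equivariant
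perfect surjection, then either $p(f)=1$ or $p(f)=\infty$.
\end{cor}

\section{Preliminaries}

This section contains four lemmas and the proof of Theorem \ref{main}.
We fix a perfect surjection $f\colon X\to Y$ and a compatible metric
$d$ on $X$. The standard facts about perfect maps used below are in
\cite[Section 3.7]{en}.

Measures are finite signed Radon measures, $\|\cdot\|$ is the
variation norm, and convergence of measures is weak$^*$ convergence.
For a list $L=(x_i)_{i\in I}$ put $e(L)=|I|^{-1}\sum_i\delta_{x_i}$.
For compactly supported probability measures $\mu,\nu$ on $X$ and
$r\geq 0$ let
$$D_r(\mu,\nu)=\inf_\omega\,\omega\{(x,x'):d(x,x')>r\},$$
where $\omega$ runs over the couplings of $\mu$ and $\nu$, i.e., the
probability measures on $X\times X$ with these marginals. We need
three well-known properties:

\begin{itemize}
\item[(D1)] $D_{r+s}(\mu,\nu')\leq D_r(\mu,\nu)+D_s(\nu,\nu')$;
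\item[(D2)] if $\nu_k\to\nu$ and all these measures are carried by one
compact set, then $D_r(\nu_k,\nu)\to 0$ for each $r>0$;
\item[(D3)] $D_0(\mu,\nu)\leq\|\mu-\mu\wedge\nu\|$.
\end{itemize}

Property (D1) follows by gluing couplings and (D2) from the Skorokhod
representation theorem, see \cite[Chapter 11]{du}. For (D3), place the
common part $\mu\wedge\nu$ on the diagonal.

\begin{lem}\label{succ}
Let $\pi$ be a probability measure on a compact set $F\subset X$, and
let $E$ be dense in $F$. Suppose $L$ is a list in $X$, $0\leq s<r$ and
$D_s(e(L),\pi)<c$. Then for any $t,\eta>0$ there is a successor $L'$
of $L$ in $E$ with $c_r(L,L')<c$ and $D_t(e(L'),\pi)<\eta$.
\end{lem}

\begin{proof}
Let $L=(x_i)_{i\in I}$, and take a coupling of $e(L)$ and $\pi$ which
gives mass less than $c$ to $\{d>s\}$. It can be written as
$|I|^{-1}\sum_i\delta_{x_i}\times\pi_i$, where the $\pi_i$ are
probability measures on $F$ with average $\pi$. For each $i$ choose
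lists $L_{i,k}$ in $E$ of length $k$ such that $e(L_{i,k})\to\pi_i$ as
$k\to\infty$. Replacing each entry $x_i$ by $L_{i,k}$ gives a
successor $L'_k$ of $L$, and $e(L'_k)\to\pi$. Since the sets
$\{x:d(x_i,x)\geq r\}$ are closed,
$$\limsup_k c_r(L,L'_k)\leq\frac1{|I|}\sum_i\pi_i\{x:d(x_i,x)\geq r\}<c.$$
By (D2), we can take $L'=L'_k$ for large $k$.
\end{proof}

\begin{lem}\label{dom}
Let $\gamma_k\to\gamma$ be positive measures on a metrizable compactum
with $\|\gamma_k\|\geq 1$, and let $\pi\leq\gamma$ be a probability
measure. Then there are probability measures $\pi_k\leq\gamma_k$ with
$\pi_k\to\pi$.
\end{lem}

\begin{proof}
Approximating the density of $\pi$ in $L_1(\gamma)$, we find
continuous functions $g_j$ with values in $[0,1]$ such that
$\|g_j\gamma-\pi\|\to 0$. For fixed $j$ we have $g_j\gamma_k\to
g_j\gamma$. Bounded sets of measures are weak$^*$ metrizable, so
$\sigma_k=g_{j(k)}\gamma_k\to\pi$ if $j(k)\to\infty$ slowly enough. If
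$\|\sigma_k\|\geq 1$, let $\pi_k=\sigma_k/\|\sigma_k\|$. Otherwise let
$\pi_k$ be the convex combination of $\sigma_k$ and $\gamma_k$ which
has mass $1$. In both cases $\pi_k\leq\gamma_k$ and
$\|\pi_k-\sigma_k\|=\big|1-\|\sigma_k\|\big|\to 0$.
\end{proof}

In the next two lemmas $u$ is an averaging operator for $f$. For $y\in
Y$ let $\mu_y$ be the measure on the \v{C}ech--Stone compactification
$\beta X$ representing the functional $h\mapsto u(h)(y)$. The map
$y\mapsto\mu_y$ is continuous, and the image of $\mu_y$ under $\beta
f$ is $\delta_y$. As in the classical lower estimates \cite{am,di}, we
separate the part of $\mu_y$ lying on the fiber from the rest:
$$\alpha_y=\mu_y|F_y,\qquad v(y)=\|\mu_y-\alpha_y\|.$$
Since $f$ is perfect, $(\beta f)^{-1}(y)=F_y$. Therefore
\begin{equation}\label{bounds}
\alpha_y(F_y)=1,\qquad\|\alpha_y^+\|\geq 1,\qquad 0\leq v(y)\leq\|u\|-1.
\end{equation}

\begin{lem}\label{step}
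Let $y\in Y$, let $\pi\leq\alpha_y^+$ be a probability measure, and
let $r,\eta>0$. Then $y$ has a neighborhood $U$ such that for each
$y'\in U$ there is a probability measure $\pi'\leq\alpha_{y'}^+$ with
$$D_r(\pi,\pi')<\tfrac12\big(v(y')-v(y)\big)+\eta.$$
In particular, $v$ is lower semi-continuous.
\end{lem}

\begin{proof}
Suppose there are points $y_k\to y$ for which no such $\pi'$ exists.
All measures $\alpha_{y_k}^\pm$ are carried by the metrizable
compactum $F_y\cup\bigcup_kF_{y_k}$. Passing to a subsequence, we may
assume that $\alpha_{y_k}^+\to\gamma$, that
$\alpha_{y_k}^-\to\gamma'$, and that $v(y_k)$ converges. The images of
the positive measures $\gamma$ and $\gamma'$ under $f$ are multiples
of $\delta_y$, so both are carried by $F_y$. Put
$\alpha=\gamma-\gamma'$. Then $\alpha(F_y)=1$ and
$$\mu_{y_k}-\alpha_{y_k}\to(\mu_y-\alpha_y)+(\alpha_y-\alpha).$$
The two summands on the right are mutually singular. Since the norm is
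weak$^*$ lower semi-continuous,
\begin{equation}\label{jump}
\lim_kv(y_k)\geq v(y)+\|\alpha_y-\alpha\|.
\end{equation}

We claim that $(\pi-\gamma)^+\leq(\alpha_y-\alpha)^+$. To see this,
identify all these measures with their densities with respect to one
positive measure. Where $\pi>\gamma$ we have $\alpha_y^+\geq\pi>0$,
hence $\alpha_y\geq\pi$. Since $\alpha\leq\gamma$, the claim follows.
The measure $\alpha_y-\alpha$ has total mass $0$, so
$$\|\pi-\pi\wedge\gamma\|=\|(\pi-\gamma)^+\|\leq\tfrac12\|\alpha_y-\alpha\|.$$
Because $\|\pi\wedge\gamma\|\leq 1\leq\|\gamma\|$, there is a
probability measure $\pi^*$ with
$\pi\wedge\gamma\leq\pi^*\leq\gamma$. By (D3) and (\ref{jump}),
$$D_0(\pi,\pi^*)\leq\tfrac12\big(\lim_kv(y_k)-v(y)\big).$$
Lemma \ref{dom} gives probability measures $\pi_k\leq\alpha_{y_k}^+$
converging to $\pi^*$. By (D1) and (D2),
$D_r(\pi,\pi_k)<\frac12(v(y_k)-v(y))+\eta$ for large $k$, contrary to
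the choice of $y_k$.

Finally, $D_r\geq 0$ yields $v>v(y)-2\eta$ on $U$, which proves the
last assertion.
\end{proof}

\begin{lem}\label{strategy}
Let $A\subset Y$ be non-empty, let $E_y$ be dense in $F_y$ for each
$y\in A$, and let $\lambda>\frac12(\sup_Av-\inf_Av)$. Then {\rm II}
has a $\lambda$-strategy in $G(f_A,d)$ which uses only lists in the
sets $E_y$.
\end{lem}

\begin{proof}
Put $r_n=2^{-n-2}$ and choose $\eta_n>0$ with
$$\tfrac12\big(\sup_Av-\inf_Av\big)+2\sum_n\eta_n\leq\lambda.$$
Along with the list $L_n$, player II keeps a probability measure
$\pi_n$ such that
\begin{equation}\label{track}
\pi_n\leq\alpha_{y_n}^+\quad\text{and}\quad D_{r_n}(e(L_n),\pi_n)<\eta_n.
\end{equation}
At stage $0$ he takes $\pi_0=\alpha_{y_0}^+/\|\alpha_{y_0}^+\|$ and,
using (D2), a list $L_0$ in $E_{y_0}$ satisfying (\ref{track}).

Given $L_n$ and $\pi_n$, he plays $U_n=U\cap A$, where $U$ is provided
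by Lemma \ref{step} for $y_n$, $\pi_n$, $r_n$ and $\eta_n$. When I
picks $y_{n+1}\in U_n$, that lemma and (D1) give a probability measure
$\pi_{n+1}\leq\alpha_{y_{n+1}}^+$ with
$$D_{2r_n}(e(L_n),\pi_{n+1})<\tfrac12\big(v(y_{n+1})-v(y_n)\big)+2\eta_n.$$
Since $2r_n<2^{-n}$, Lemma \ref{succ} gives a successor $L_{n+1}$ of
$L_n$ in $E_{y_{n+1}}$ such that (\ref{track}) holds for $n+1$ and
$$c_{2^{-n}}(L_n,L_{n+1})<\tfrac12\big(v(y_{n+1})-v(y_n)\big)+2\eta_n.$$
The terms containing $v$ telescope, so every partial sum of the
payments is at most $\lambda$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} If $u$ is an averaging
operator for $f$, then $\sw(f,d)\leq\frac12(\|u\|-1)$ by Lemma
\ref{strategy} and (\ref{bounds}). Hence $1+2\sw(f,d)\leq p(f)$.

Conversely, fix a $\lambda$-strategy. We construct an averaging
operator of norm at most $1+2\lambda$. All choices are made along a
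tree, where there is no problem of continuity, and are then averaged
by partitions of unity. This is the device of choosing over a
$0$-dimensional space and averaging back. It comes from Milyutin's
lemma \cite{pe} and is applied to selections in \cite{aa,rss,va}. Here
the chosen objects are signed measures which need not be carried by
the fibers.

Fix a compatible metric on $Y$. We define sets $T_n$ of legal
sequences $a=(y_0,\dots,y_n)$ of moves of I, together with open sets
$V_a\subset Y$ and maps $\psi_a\colon Y\to[0,1]$ whose closed supports
lie in $V_a$. We write $y_a$ for the last term of $a$, and $L_a$,
$U_a$ for the answer of II to $a$.

Let $T_{-1}=\{\varnothing\}$, $V_\varnothing=Y$ and
$\psi_\varnothing=1$. The set $T_n$ consists of the {\em children}
$b=(a,y)$, $y\in V_a$, of the elements $a\in T_{n-1}$. For such $b$
choose an open set $V_b$ with $y_b\in V_b\subset U_b\cap V_a$ and
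$\diam V_b\leq 2^{-n}$ such that
\begin{equation}\label{near}
d(x,F_{y_b})<2^{-n}\quad\text{for all }x\in f^{-1}(V_b).
\end{equation}
This is possible because $f$ is closed. The sets $V_b$, where $b$ runs
over the children of $a$, cover $V_a$. Take a locally finite partition
of unity $\{\xi_b\}$ on $V_a$ with the support of $\xi_b$ contained in
$V_b$. Put $\psi_b=\psi_a\xi_b$ on $V_a$ and $\psi_b=0$ elsewhere.
Since the support of $\psi_a$ lies in $V_a$, each $\psi_b$ is
continuous and has its support in $V_b$. By induction,
$\{\psi_b:b\in T_n\}$ is a locally finite partition of unity on $Y$,
and $\psi_a$ is the sum of the $\psi_b$ over the children of $a$.

Next we define finitely supported measures $\nu_a$ on $X$. For $a\in
T_0$ let $\nu_a=e(L_a)$. Let $b$ be a child of $a\in T_n$, $n\geq 0$,
with $L_a=(x_i)_{i\in I}$, $L_b=(x'_j)_{j\in J}$ and $\tau\colon J\to
I$. By (\ref{near}) for $a$, there are points $z_j\in F_{y_a}$ with
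$d(z_j,x'_j)\leq 2^{-n}$. We take $z_j=x_{\tau(j)}$ whenever
$d(x_{\tau(j)},x'_j)\leq 2^{-n}$. Put
\begin{equation}\label{nu}
\nu_b=\nu_a+\frac1{|J|}\sum_{j\in J}\big(\delta_{x'_j}-\delta_{z_j}\big).
\end{equation}

\smallskip
\textit{Claim $1$. The image of $\nu_a$ under $f$ is $\delta_{y_a}$,
and $\|\nu_a\|\leq 1+2\lambda$.}

The image of the term added in (\ref{nu}) is
$\delta_{y_b}-\delta_{y_a}$, so the first assertion follows by
induction. The fibers of $\tau$ have equal size, hence
$e(L_a)=|J|^{-1}\sum_j\delta_{x_{\tau(j)}}$ and
$$\nu_b-e(L_b)=\nu_a-e(L_a)+\frac1{|J|}\sum_{j\in J}\big(\delta_{x_{\tau(j)}}-\delta_{z_j}\big).$$
The last term has norm at most $2c_{2^{-n}}(L_a,L_b)$. Thus
$\|\nu_a-e(L_a)\|$ is at most twice the sum of the payments made along
$a$, and this sum is at most $\lambda$. Claim 1 is proved.

\smallskip
By Claim 1, the formula
$$u_n(h)=\sum_{a\in T_n}\nu_a(h)\psi_a$$
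defines linear operators $u_n\colon C^*(X)\to C^*(Y)$ with
$\|u_n\|\leq 1+2\lambda$.

\smallskip
\textit{Claim $2$. For each $h\in C^*(X)$ the functions $u_n(h)$
converge pointwise to a continuous function.}

Fix $y^*\in Y$ and $\varepsilon>0$. Choose a bounded Lipschitz
function $h'$ on $X$ with $|h-h'|<\varepsilon$ on the compact set
$F_{y^*}$. Since $f$ is closed, this inequality holds on
$f^{-1}(B(y^*,2\delta))$ for some $\delta>0$, where $B$ denotes an
open ball in $Y$. Let $m\geq n$, $2^{-n}\leq\delta$ and $y\in
B(y^*,\delta)$. Then $u_m(h)(y)-u_n(h)(y)$ is a convex combination of
numbers $(\nu_b-\nu_a)(h)$, where $a\in T_n$, $y\in V_a$, and $b\in
T_m$ extends $a$.

For such $a$ and $b$, formula (\ref{nu}) shows that $\nu_b-\nu_a$ is
carried by $f^{-1}(V_a)\subset f^{-1}(B(y^*,2\delta))$ and that
$|(\nu_b-\nu_a)(h')|\leq 2^{1-n}\Lip(h')$. Also,
$\|\nu_b-\nu_a\|\leq 2+4\lambda$ by Claim 1. Consequently,
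$$|u_m(h)-u_n(h)|\leq 2^{1-n}\Lip(h')+(2+4\lambda)\varepsilon
\quad\text{on }B(y^*,\delta).$$
As $y^*$ and $\varepsilon$ are arbitrary, the limit $u(h)=\lim u_n(h)$
exists at every point. The same estimate shows that on $B(y^*,\delta)$
the function $u(h)$ is within $(3+4\lambda)\varepsilon$ of a
continuous function. So $u(h)$ is continuous at $y^*$, and Claim 2 is
proved.

\smallskip
We have obtained a linear operator $u\colon C^*(X)\to C^*(Y)$ with
$\|u\|\leq 1+2\lambda$. For $g\in C^*(Y)$, Claim 1 gives $u_n(g\circ
f)(y)=\sum_{a\in T_n}g(y_a)\psi_a(y)$. This tends to $g(y)$, because
$y_a$ is within $2^{-n}$ of $y$ whenever $\psi_a(y)>0$. Hence $u$ is
an averaging operator for $f$. \qed

\section{Countable subsets and products}

Here we prove Theorems \ref{count} and \ref{prod} and Corollary
\ref{ex}. By Theorem \ref{main}, we may work with $\sw$ in place of
$p$, and we may use any compatible metric.

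\smallskip
\noindent\textbf{Proof of Theorem \ref{count}.} Restricting the moves
of I to a subset $A\subset Y$ shows that $\sw(f_A)\leq\sw(f)$. For the
other inequality, let $\lambda$ be a real number greater than
$\sw(f_K)$ for all countable compact $K\subset Y$. We construct a
$\lambda$-strategy in $G(f,d)$.

Fix a compatible metric on $Y$ and countable dense sets $E_y\subset
F_y$. In this proof II may use only lists in the sets $E_y$, indexed
by initial segments of the natural numbers. So after each move of I he
has countably many choices of a list and of the function $\tau$. If
$K$ is countable and compact, then $f_K$ has an averaging operator of
norm less than $1+2\lambda$. By Lemma \ref{strategy} and
(\ref{bounds}), II still has a $\lambda$-strategy in $G(f_K,d)$ under
this restriction.

A {\em position} is a sequence $q=(y_0,L_0,\dots,y_n,L_n)$ of points
and lists over them, each list after the first being a successor of
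the previous one. Let $y_n\in K\subset Y$. We say that II {\em holds
$q$ in $K$} if he has a strategy for continuing from $q$, beginning
with the choice of $U_n$, which keeps the total cost at most $\lambda$
as long as I picks his further points in $K$. The total cost includes
the payments already made in $q$. Call $q$ {\em safe} if II holds it
in every countable compact set containing $y_n$.

If II holds $q$ in $K$, he holds it in every smaller set containing
$y_n$. Conversely, let $B$ be an open ball about $y_n$. If II holds
$q$ in $K\cap\overline B$, then he holds it in $K$, by intersecting
all his further neighborhoods with $B$. Hence for an unsafe position
there are countable compact sets of arbitrarily small diameter which
contain its last point and in which II does not hold it.

\smallskip
\textit{Claim $1$. For every $y_0\in Y$ there is a safe position
$(y_0,L_0)$.}

Suppose not, and enumerate the possible lists as $L^1,L^2,\dots$.
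Choose countable compact sets $K_i\ni y_0$ with $\diam K_i<1/i$ such
that II does not hold $(y_0,L^i)$ in $K_i$. The set $K=\bigcup_iK_i$
is countable and compact. A $\lambda$-strategy in $G(f_K,d)$ answers
$y_0$ with some $L^i$, and it holds $(y_0,L^i)$ in $K\supset K_i$.
This is a contradiction.

\smallskip
\textit{Claim $2$. If $q=(y_0,L_0,\dots,y_n,L_n)$ is safe, then $y_n$
has a neighborhood $U$ such that for each $t\in U$ there is a safe
position $(q,t,L)$.}

Otherwise there are points $t_j\to y_n$ such that all positions
$(q,t_j,L)$ are unsafe. For each $j$ enumerate these positions as
$q_{j,1},q_{j,2},\dots$. Choose countable compact sets $K_{j,i}\ni
t_j$ with $\diam K_{j,i}<1/(i+j)$ such that II does not hold $q_{j,i}$
in $K_{j,i}$. For each $j$ the set $\bigcup_iK_{j,i}$ is compact and
lies within $1/j$ of $t_j$. Therefore
$K=\{y_n\}\cup\bigcup_{j,i}K_{j,i}$ is countable and compact, and II
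holds $q$ in $K$. The neighborhood of $y_n$ chosen by his strategy
contains some $t_j$. His answer to $t_j$ leads to a position $q_{j,i}$
which he holds in $K\supset K_{j,i}$, a contradiction.

\smallskip
By the two claims, II can play $G(f,d)$ so that every position is
safe. The payments made in a safe position add up to at most
$\lambda$. So this is a $\lambda$-strategy. \qed

\smallskip
\noindent\textbf{Proof of Theorem \ref{prod}.} Adding maps between
one-point spaces if necessary, we may assume that $i$ runs over
$0,1,2,\dots$. The product $f$ is a perfect surjection. Take
compatible metrics $d_i\leq 1$ on $X_i$ and the metric
$d=\max_i2^{-i}d_i$ on $\prod_iX_i$. We have to show that
$\sw(f)=\sum_i\sw(f_i)$.

Suppose II has a $\lambda_i$-strategy in $G(f_i,d_i)$ for each $i$. In
$G(f,d)$ he starts the $i$-th of these games at stage $i$, and from
then on feeds it the $i$-th coordinates of the moves of I. At stage
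$n$ he thus has lists $L^i_{n-i}$ and neighborhoods $U^i_{n-i}$ for
$i\leq n$. He plays
$$U_n=\prod_{i\leq n}U^i_{n-i}\times\prod_{i>n}Y_i.$$
His list $L_n$ is indexed by the product of the index sets of the
lists $L^i_{n-i}$, $i\leq n$. The coordinates $i\leq n$ of its entries
come from these lists, and the other coordinates are arbitrary points
of the appropriate fibers. Then $L_{n+1}$ is a successor of $L_n$:
forget the last index and apply the functions $\tau$ to the others.

An entry of $L_{n+1}$ can be farther than $2^{-n}$ from its
predecessor only if, for some $i\leq n$, their $i$-th coordinates are
at $d_i$-distance greater than $2^{-(n-i)}$. So each payment is at
most the sum of the simultaneous payments in the games $G(f_i,d_i)$,
and the total cost is at most $\sum_i\lambda_i$. It follows that
$\sw(f)\leq\sum_i\sw(f_i)$.

For the opposite inequality, fix $m$ and real numbers
$\lambda_i<\sw(f_i)$, $i\leq m$. For each $i\leq m$ there is a point
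$t_i\in Y_i$ such that every strategy of II in $G(f_i,d_i)$ allows a
play which starts at $t_i$ and costs more than $\lambda_i$. Indeed,
otherwise the strategies for the various first moves would combine
into a $\lambda_i$-strategy. For $i>m$ take any $t_i\in Y_i$.

Consider an arbitrary strategy of II in $G(f,d)$. Player I picks the
point $(t_i)_{i\geq 0}$ at stages $0,\dots,m$. He then goes through
phases $i=0,\dots,m$, and during phase $i$ he changes only the $i$-th
coordinate. Suppose phase $i$ begins at stage $n\geq m$, when this
coordinate is still $t_i$. Project the lists of II to $X_i$, and take
the slices of his neighborhoods through the fixed coordinates. This
gives a strategy in $G(f_i,d_i)$ against the plays starting at $t_i$,
whose stage $k$ is stage $n+k$ of $G(f,d)$. Hence I can make the
payments in this game exceed $\lambda_i$ in finitely many moves, and
he then ends the phase.

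If two points have $i$-th coordinates at $d_i$-distance greater than
$2^{-k}$, their $d$-distance is greater than $2^{-i-k}\geq 2^{-n-k}$.
So during phase $i$ player II pays more than $\lambda_i$ in $G(f,d)$
as well. Thus $\sw(f)\geq\sum_{i\leq m}\lambda_i$, which completes the
proof. \qed

\smallskip
\noindent\textbf{Proof of Corollary \ref{ex}.} Let $Y\subset\mathbb
R^2$ be the compactum consisting of $(0,0)$, the points $(1/n,0)$,
$n\geq 1$, and the points $(1/n,1/m)$, $m\geq n\geq 1$. Put $a_n=0$
for even $n$ and $a_n=3$ for odd $n$, and let $a'_n=a_n+1/n$ and
$b_n=3-a_n$. Define sets $\Phi(y)\subset\mathbb R$ by
$$\Phi(0,0)=\{0,3\},\qquad\Phi(1/n,0)=\{b_n,a_n,a'_n\},$$
$$\Phi(1/n,1/m)=
\begin{cases}
\{b_n,a_n\}&\text{if $m$ is even},\\
\{b_n,a'_n\}&\text{if $m$ is odd}.
\end{cases}$$
The graph $X=\{(y,s):s\in\Phi(y)\}\subset\mathbb R^3$ is compact. We
give it the Euclidean metric and let $g\colon X\to Y$ be the
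projection. This map is open at $((0,0),0)$, at each $((1/n,0),b_n)$,
and at all points over the isolated points of $Y$. So it is open at
some point of every fiber, and the same is then true of its countable
power $g^\omega$. By Theorem \ref{prod}, to get $p(g^\omega)=\infty$
it suffices to show that $\sw(g)>0$.

We identify the fiber over $y$ with $\Phi(y)$. Player I starts at
$(0,0)$. One of the numbers $0$, $3$ makes up at least half of $L_0$.
Player I picks a point $(1/n,0)\in U_0$ such that $a_n$ is this
number, and repeats this point up to a stage $k\geq 1$ with
$2^{-k}<1/n$. Let $c$ be the amount paid so far. The distance from
$b_n$ to $\{a_n,a'_n\}$ is at least $2$, so every passage from this
set to $b_n$ has been paid for. Hence the proportion of the entries of
$L_k$ lying in $\{a_n,a'_n\}$ is at least $\frac12-c$, and one of
these two points makes up a proportion at least
$\frac12(\frac12-c)$. Now I picks a point $(1/n,1/m)\in U_k$ whose
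fiber omits that point. All successors of the corresponding entries
are at distance at least $1/n>2^{-k}$ from them. The total cost is
therefore at least $c+\frac12(\frac12-c)\geq\frac14$. \qed

\section{Stratified maps}

It remains to prove Theorem \ref{strat} and Corollaries \ref{semi} and
\ref{min}.

\begin{lem}\label{sum}
Let $f\colon X\to Y$ be a perfect surjection.
\begin{enumerate}
\item If $f$ is open, then $\sw(f)=0$.
\item If $\mathcal W$ is an open cover of $Y$, then
$\sw(f)=\sup_{W\in\mathcal W}\sw(f_W)$.
\item If $A\subset Y$ is closed, then
$\sw(f)\leq\sw(f_A)+\sw(f_{Y\setminus A})+1$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ Player II uses lists with a single entry $x_n$, and takes for
$U_n$ the image of the open ball of radius $2^{-n}$ about $x_n$. He
can then choose $x_{n+1}$ in this ball and pays nothing.

$(2)$ We already know that $\sw(f_W)\leq\sw(f)$. Conversely, II can
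choose $W\in\mathcal W$ containing $y_0$ and follow a strategy for
$G(f_W,d)$. Its neighborhoods are neighborhoods in $Y$, and they keep
the play inside $W$.

$(3)$ Take real numbers $\lambda>\sw(f_A)$ and
$\lambda'>\sw(f_{Y\setminus A})$. While I stays in $A$, player II
follows a $\lambda$-strategy for $G(f_A,d)$, replacing each relative
neighborhood by a neighborhood in $Y$ with the same trace on $A$.
Suppose $y_n$ is the first point outside $A$. From then on II follows
a $\lambda'$-strategy for $G(f_{Y\setminus A},2^nd)$ with first move
$y_n$. Such a strategy exists because $\sw$ does not depend on the
metric, and it keeps the play in the open set $Y\setminus A$.

If $n\geq 1$, he replaces the index set $J$ of each list of the new
strategy by $I\times J$, where $I$ is the index set of $L_{n-1}$,
repeating the entries accordingly. This makes the first new list a
successor of $L_{n-1}$ and does not change the later payments. He pays
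at most $\lambda$ before stage $n$, at most $1$ at stage $n$, and at
most $\lambda'$ afterwards.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{strat}.} For any filtration,
Lemma \ref{sum}(3) and induction give $\sw(f)\leq
m+\sum_{k=0}^m\sw(f_{S_k})$. By Theorem \ref{main}, this is the stated
inequality, and it proves the ``if'' part.

Now let $u$ be an averaging operator for $f$, and let $v$ be the
function associated with it in Section 2. By (\ref{bounds}) and Lemma
\ref{step}, $v$ is non-negative, bounded and lower semi-continuous.
Hence, for $m$ large enough, the sets $Y_k=\{y:v(y)\leq
k\varepsilon\}$, $-1\leq k\leq m$, form a filtration. The oscillation
of $v$ on each stratum is at most $\varepsilon$. So
$\sw(f_{S_k})\leq\varepsilon/2$ by Lemma \ref{strategy}, and
$p(f_{S_k})\leq 1+\varepsilon$ by Theorem \ref{main}. \qed

\smallskip
\noindent\textbf{Proof of Corollary \ref{semi}.} Let $Z\subset Y$ be a
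closed semialgebraic set with $\dim Z\leq k$. By Hardt's triviality
theorem \cite[Theorem 9.3.2]{bcr}, $Z$ is a finite disjoint union of
semialgebraic sets $C_j$ over each of which $f$ is a trivial bundle.
Let $Z'$ be the closure of $\bigcup_j(\overline{C_j}\setminus C_j)$.
It is a closed semialgebraic subset of $Z$ with $\dim Z'\leq k-1$, see
\cite[Section 2.8]{bcr}. The sets $C_j\setminus Z'$ form a finite
partition of $Z\setminus Z'$ into relatively closed, hence relatively
open, subsets. So $f_{Z\setminus Z'}$ is an open map.

Starting from $Y_n=Y$ and repeating this step, we obtain a filtration
with $m=n$ such that $f$ is open over every stratum. By Lemma
\ref{sum}(1) and Theorems \ref{main} and \ref{strat}, $p(f)\leq
n+(n+1)=2n+1$.

The constant is clearly optimal for $n=0$, so let $n\geq 1$. Let $g_k$
be the piecewise linear map of a disjoint union of $k$ segments onto a
star with $k$ arms which identifies one end of each segment with the
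center. Choose the metric so that different segments are at distance
greater than $1$. Player I starts at the center. Some segment contains
at most $1/k$ of the entries of $L_0$, and I moves to a point of the
corresponding arm other than the center. Then II pays at least
$1-1/k$. So $p(g_k)\geq 3-2/k$, and by Theorem \ref{prod} the $n$-th
power of $g_k$ satisfies $p(g_k^n)\geq 2n+1-2n/k$. This map is
semialgebraic and its range is $n$-dimensional. Letting $k\to\infty$
completes the proof. \qed

\smallskip
\noindent\textbf{Proof of Corollary \ref{min}.} Suppose
$p(f)<\infty$, and let $\varepsilon>0$. Take a filtration as in
Theorem \ref{strat}. Its last non-empty stratum $W$ is open in $Y$,
and $p(f_W)\leq 1+\varepsilon$. By equivariance, the same bound holds
over every translate of $W$. These translates cover $Y$ because all
orbits are dense. By Lemma \ref{sum}(2) and Theorem \ref{main},
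$p(f)\leq 1+\varepsilon$. Hence $p(f)=1$. \qed

\end{document}
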